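\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{condition}{Condition $\mathfrak{W}$}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Len}{\operatorname{Len}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\id}{\mathrm{id}}

\title[Large deviations for trapped free fermions]{Large deviations and hole probabilities for free fermions in anharmonic traps}
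\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study rare events in the ground state of $N$ free fermions confined by a potential on $\R^d$. For every continuous radial trap in dimension $d\geq2$, we prove a large deviation principle at speed $N^{1+1/d}$ for the distances of the particles to the origin, and we determine the exponential rate of the probability that a centered ball or shell is empty. This rate was previously computed for the harmonic trap. It is an integral, over the angular momentum, of Agmon distances for one-dimensional Thomas--Fermi functionals. As a consequence, the rate function suggested by $d$-dimensional hydrodynamics is incorrect for every radial trap. For smooth traps without symmetry, at a regular Fermi level, we prove two-sided Gaussian tail bounds for linear statistics up to macroscopic deviations, so that the speed is again $N^{1+1/d}$.
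\end{abstract}

\maketitle

\thispagestyle{empty}
\tableofcontents

\section{Introduction}

Let $V:\R^d\to\R$ be a \emph{trap}, by which we mean a continuous function tending to $+\infty$ at infinity, and fix a Fermi level $\mu>\min V$. At zero temperature, noninteracting fermions occupy the $N$ eigenstates of
\begin{equation*}
    H_\hbar=-\hbar^2\Delta+V
\end{equation*}
whose energy is at most $\mu$. Their positions form a determinantal point process $\Theta_\hbar=\sum_{i=1}^N\delta_{x_i}$, whose kernel is the spectral projection $\Pi=\mathbf{1}_{(-\infty,\mu]}(H_\hbar)$. The model goes back to Macchi \cite{Mac}, and its role in the physics of cold atoms is reviewed in \cite{DLMS}. As $\hbar\to0$, the number $N$ is of order $\hbar^{-d}$, and $\hbar^d\Theta_\hbar$ converges to the Thomas--Fermi density
\begin{equation*}
    \rho_{\mathrm{TF}}=(2\pi)^{-d}\omega_d\,(\mu-V)_+^{d/2},
\end{equation*}
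where $\omega_d$ is the volume of the unit ball. Local limits and typical fluctuations for general smooth traps were obtained by Deleporte and Lambert \cite{DL1,DL2,DL3}.

Large deviations have been understood mainly for exactly solvable potentials. When $d=1$ and $V=x^2$, the process is the Gaussian unitary ensemble, whose large deviation principle (LDP) is due to Ben Arous and Guionnet \cite{BG}. In higher dimensions the harmonic trap gives a weighted polynomial ensemble, of the type treated by Berman \cite{Ber}. Particular attention has been paid to the probability of a hole. For the homogeneous gas, Torquato, Scardicchio and Zachary \cite{TSZ} predicted that a ball of large radius $R$ is empty with probability $\exp(-cR^{d+1})$. Gouraud, Le Doussal and Schehr \cite{GLS} computed the constant; see \cite{DLS} for positive temperature. They also predicted that a macroscopic hole in a radial trap has a large deviation rate depending on the potential. They calculated this rate for the harmonic trap, by means of Laguerre ensembles, and left the general potential open.

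For a general smooth trap, the best estimates known to us are \cite[Theorems I.1 and I.2]{DL1}. They bound the probability of a macroscopic deviation of size $\varepsilon$ by $C_\varepsilon e^{-cN\varepsilon^2}$, and they give a Gaussian upper bound for deviations of smooth bulk statistics up to order $\hbar N$. The obstacle to going further is that the Slater determinant is no longer a Vandermonde determinant. The spectral subspaces do not form a graded ring either, so the usual potential theoretic methods do not apply.

We solve the hole problem for all radial traps, and we find the speed of large deviations for traps without symmetry. To state the first result we need a one-dimensional rate function. Let $J=\R$ or $J=(0,\infty)$. Let $W$ be a positive continuous function on $J$ which tends to $+\infty$ at both ends and satisfies $\min W<\mu$. If $J=(0,\infty)$, assume also that $\liminf_{r\to0}r^2W(r)>0$. Put
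\begin{equation*}
    \rho=\frac1\pi(\mu-W)_+^{1/2},\qquad m=\int_J\rho,\qquad
    \cE(\nu)=\int_J\Bigl(\frac{\pi^2}{3}\nu^3+W\nu\Bigr),\qquad e=\cE(\rho).
\end{equation*}
We identify a measure with its density, and set $\cE(\nu)=\infty$ if $\nu$ has none. Then $\rho$ minimizes $\cE$ on the space $\cM_m(J)$ of positive measures of mass $m$, which we equip with the weak topology. Let $\cG$ be the convex set of smooth diffeomorphisms of $J$ that equal the identity outside a compact set. The length of a polygonal path $(T_t)_{0\leq t\leq1}$ in $\cG$ is
\begin{equation}\label{length}
    \Len(T_\bullet)=\int_0^1\sqrt{\cE((T_t)_*\rho)-e}\;\|\partial_tT_t\|_{L^2(\rho)}\,dt.
\end{equation}
For $\nu\in\cM_m(J)$, we let $U$ run over the neighborhoods of $\nu$ and define
\begin{equation}\label{rate1}
    I_W(\nu)=2\sup_{U}\,\inf\bigl\{\Len(T_\bullet):T_0=\id,\ (T_1)_*\rho\in U\bigr\}.
\end{equation}
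This is twice the relaxed Agmon distance from $\rho$ to $\nu$, for the potential $\cE-e$ and the Wasserstein metric.

After adding a constant to $V$ and $\mu$, we assume throughout that $V\geq1$. If $V$ is radial, we write $V=V(r)$ and set
\begin{equation*}
    W_\kappa(r)=V(r)+\frac{\kappa^2}{r^2},\qquad
    \kappa_*=\max_{r\geq0}\,r(\mu-V(r))_+^{1/2},\qquad
    d\sigma(\kappa)=\frac{2\kappa^{d-2}}{(d-2)!}\,d\kappa.
\end{equation*}
For $0<\kappa<\kappa_*$, let $I_\kappa$ be the function \eqref{rate1} for $W_\kappa$ on $(0,\infty)$.

\begin{theoA}[=Theorem \ref{thmmain}]
Let $d\geq2$ and let $V$ be a radial trap.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The measures $R_\hbar=\hbar^d\sum_i\delta_{|x_i|}$ satisfy an LDP in the weak topology, with speed $\hbar^{-(d+1)}$ and good rate function
\begin{gather*}
    I^{\mathrm{rad}}(\nu)=\sup_{u\in C_b([0,\infty))}\Bigl\{\int u\,d\nu-\Lambda(u)\Bigr\},\\
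    \Lambda(u)=\int_0^{\kappa_*}\sup_{\nu'}\Bigl\{\int u\,d\nu'-I_\kappa(\nu')\Bigr\}\,d\sigma(\kappa).
\end{gather*}
It vanishes only at the radial marginal of $\rho_{\mathrm{TF}}$, and it is infinite at every measure with an atom.
\item Let $A\subset[0,\infty)$ be a finite union of intervals whose complement has nonempty interior. Then
\begin{equation*}
    \lim_{\hbar\to0}\hbar^{d+1}\log\PP\bigl[R_\hbar(A)=0\bigr]
    =-\int_0^{\kappa_*}\inf_{\nu(A)=0}I_\kappa(\nu)\,d\sigma(\kappa).
\end{equation*}
The limit is finite, and it is negative if the interior of $A$ meets $\{V<\mu\}$.
\end{enumerate}
\end{theoA}

No smoothness or monotonicity of $V$ is required, and $\{V<\mu\}$ may be disconnected. Formula \eqref{rate1} has an evident analogue on $\R^d$, which treats the gas as a single compressible fluid. Theorem A implies that this analogue is never the correct rate function for a radial trap when $d\geq2$ (Corollary \ref{nohydro}).

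Our second result requires no symmetry, but it uses a bound on the density of eigenvalues near the Fermi level.

\begin{condition}
There is a constant $C$ such that, for all small $\hbar$ and all $\delta\in[\hbar,1]$, the operator $H_\hbar$ has at most $C\delta\hbar^{-d}$ eigenvalues in $[\mu-\delta,\mu+\delta]$.
\end{condition}

By the sharp Weyl law \cite[Chapter 10]{DS}, this holds when $V$ is smooth and $\mu$ is a regular value of $V$. The growth of $V$ at infinity is immaterial here; see \cite[Section 2.2]{DL1}.

\begin{theoB}[=Theorem \ref{thmtails}]
Let $d\geq1$, and let $V$ be a smooth trap satisfying Condition $\mathfrak W$. Put $Z_f=\hbar^{(d-1)/2}(\Theta_\hbar(f)-\E\Theta_\hbar(f))$. For small $\hbar$ the following hold, with positive constants independent of $\hbar$ and $s$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\|f\|_\infty+\|\nabla f\|_\infty\leq1$, then $\PP[Z_f\geq s]\leq e^{-cs^2}$ for every $s\geq0$.
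\item If $f\in C_c^\infty(\R^d)$ is not locally constant on $\{V<\mu\}$, then $\PP[Z_f\geq s]\geq e^{-C_fs^2}$ for $1\leq s\leq c_f\hbar^{-(d+1)/2}$.
\end{enumerate}
\end{theoB}

Thus, for small $\varepsilon$, the logarithm of the probability that $\Theta_\hbar(f)$ deviates by $\varepsilon N$ is of exact order $-\varepsilon^2N^{1+1/d}$. For the order of the variance alone, see \cite{FM,DL1,DL3,CL}. What Theorem B adds is the full range of $s$, in both directions.

\begin{example}
Take $J=\R$, $W=x^2$ and $\mu=2$, so that $m=1$. A rate function is unique, so Theorem \ref{thm1d} below and \cite{BG} give
\begin{equation*}
    I_W(\nu)=\int x^2\,d\nu-\iint\log|x-y|\,d\nu(x)\,d\nu(y)-\mathrm{const}.
\end{equation*}
Likewise, if $V(r)-r^2$ is constant, then $I_\kappa$ is the rate function of a Laguerre ensemble in the variable $r^2$. For $A=[0,R)$, the integral in Theorem A(ii) is then the one evaluated in \cite{GLS}.
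\end{example}

The functional \eqref{length} is the length form of the imaginary-time action of collective field theory, introduced by Jevicki and Sakita \cite{JS}. It appears in Matytsin's formula for spherical integrals \cite{Mat}, which Guionnet and Zeitouni \cite{GZ} put on a rigorous footing. It also underlies Abanov's approach to emptiness formation in one dimension \cite{Aba,AK}. Our upper bounds rest on Agmon's identity \cite{Agm}, and our lower bound in one dimension rests on Jacobi's ground state substitution. The factorization over angular momenta is the one used in \cite{GLS}.

Section 2 recalls the facts that we need about Schr\"odinger operators and large deviations. Section 3 starts with Theorem B. It then treats the problem on an interval, proves a spectral inequality that is uniform in the angular momentum, and combines these two results to obtain Theorem A. Section 4 describes what remains open.

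\section{Preliminaries}

\subsection{Preliminaries on Schr\"odinger operators}\label{prelimS}

We work in two settings. The first is that of a trap on $\R^d$. In the second, $J$, $W$ and $\mu$ are as in the introduction, and
\begin{equation}\label{setting1}
    H_\hbar=-\hbar^2\partial_x^2+W_\hbar\ \text{ on }L^2(J),\qquad W_\hbar/W\longrightarrow1\ \text{ uniformly on }J,
\end{equation}
where $W_\hbar$ is continuous. All operators are Friedrichs extensions from smooth functions with compact support, and expressions such as $\langle\Phi,H\Phi\rangle$ denote quadratic forms. Statements about $V$ in this subsection also apply to $W_\hbar$.

Let $\varphi_1,\varphi_2,\dots$ be a real orthonormal eigenbasis, with eigenvalues $\lambda_1\leq\lambda_2\leq\cdots$, so that $\lambda_N\leq\mu<\lambda_{N+1}$. The Slater determinant
\begin{equation*}
    \Psi(x_1,\dots,x_N)=(N!)^{-1/2}\det[\varphi_j(x_i)]_{i,j\leq N}
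\end{equation*}
is the ground state of $\bH=\sum_i(H_\hbar)_{x_i}$ on antisymmetric functions, with energy $E=\lambda_1+\dots+\lambda_N$. The particles have joint density $\Psi^2$. For a function $g\geq0$, Andr\'eief's identity reads
\begin{equation}\label{andreief}
    \E\prod_ig(x_i)=\det\Bigl[\int g\varphi_j\varphi_k\Bigr]_{j,k\leq N}.
\end{equation}
For bounded $f$ we have $\E\Theta_\hbar(f)=\Tr f\Pi$ and $\operatorname{Var}\Theta_\hbar(f)=\|\Pi^\perp f\Pi\|_2^2\leq N\|f\|_\infty^2$, where $\|\cdot\|_2$ is the Hilbert--Schmidt norm. On $\R^d$, the local Weyl law states that
\begin{equation}\label{localweyl}
    \hbar^d\Tr f\Pi\longrightarrow\int f\rho_{\mathrm{TF}},\qquad f\in C_b(\R^d).
\end{equation}

If $g$ is a bounded real Lipschitz function of $(x_1,\dots,x_N)$, testing the eigenvalue equation against $g^2\Psi$ gives Agmon's identity
\begin{equation}\label{agmon}
    \langle g\Psi,(\bH-E)g\Psi\rangle=\hbar^2\int|\nabla g|^2\Psi^2.
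\end{equation}
The same identity holds for one particle, with $(\varphi_j,\lambda_j)$ in place of $(\Psi,E)$.

\begin{lemma}\label{tight}
Let $u\geq0$ be locally Lipschitz. Suppose that $u$ vanishes on a compact set $K_0$, and that $V-\mu-|\nabla u|^2\geq1$ almost everywhere outside $K_0$. Then $\E e^{2\Theta_\hbar(u)/\hbar}\leq(1+\mu)^N$.
\end{lemma}

\begin{proof}
Put $u_M=\min(u,M)$ and $g=e^{u_M/\hbar}$. For $j\leq N$, the one-particle form of \eqref{agmon} gives $\int(V-\mu-|\nabla u_M|^2)g^2\varphi_j^2\leq0$. Hence $\int_{K_0^c}g^2\varphi_j^2\leq\mu$. Letting $M\to\infty$, we get $\int e^{2u/\hbar}\varphi_j^2\leq1+\mu$. The claim follows from \eqref{andreief} and Hadamard's inequality.
\end{proof}

For the rest of this subsection we are in the setting \eqref{setting1}. Since $\pi^2\rho^2=(\mu-W)_+$, the strict convexity of $t\mapsto t^3$ shows that $\rho$ is the only minimizer of $\cE$ on $\cM_m(J)$, and that
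\begin{equation}\label{outside}
    \cE(\nu)-e\geq\int(W-\mu)_+\,d\nu,\qquad\nu\in\cM_m(J).
\end{equation}
The functional $\cE$ is weakly lower semicontinuous. For a normalized antisymmetric function $\Phi$ on $J^N$, define the particle density and the kinetic energy density by
\begin{equation*}
    n_\Phi(x)=N\int|\Phi(x,x')|^2dx',\qquad\tau_\Phi(x)=N\hbar^2\int|\partial_x\Phi(x,x')|^2dx'.
\end{equation*}
The following semiclassical facts are standard.

\begin{lemma}\label{semiclassical}
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\hbar n_{\Phi_\hbar}\to\nu$ weakly, then $\liminf\hbar\langle\Phi_\hbar,\bH\Phi_\hbar\rangle\geq\cE(\nu)$.
\item We have $\hbar N\to m$ and $\hbar E\to e$. Moreover, $\hbar n_\Psi\to\rho$ and $\hbar\tau_\Psi\to\pi^2\rho^3/3$ weakly.
\end{enumerate}
\end{lemma}

\begin{proof}
The one-particle density matrix of $\Phi$ lies between $0$ and $1$, and so does its compression to an interval $B$. The Neumann eigenvalues of $B$ are $(\pi j/|B|)^2$, $j\geq0$. Filling the lowest ones gives
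\begin{equation}\label{neumann}
    \int_B\tau_\Phi\geq\frac{\pi^2\hbar^2}{3|B|^2}\Bigl(\int_Bn_\Phi-1\Bigr)_+^3.
\end{equation}
Sum this over a partition whose endpoints are not atoms of $\nu$, let $\hbar\to0$, and then refine the partition. We obtain $\liminf\hbar\int\tau_{\Phi_\hbar}\geq\frac{\pi^2}{3}\int\nu^3$, where the right side is infinite unless $\nu\in L^3$. The potential term is lower semicontinuous, so (i) follows.

Dirichlet--Neumann bracketing \cite[Section XIII.15]{RS} gives
\begin{equation*}
    \hbar\,\#\{j:\lambda_j\leq\lambda\}\longrightarrow\frac1\pi\int(\lambda-W)_+^{1/2},\qquad\lambda\in\R.
\end{equation*}
Thus $\hbar N\to m$ and, after integration in $\lambda$, $\hbar E\to e$. The measures $\hbar n_\Psi$ are tight, since $\hbar\int Wn_\Psi$ is bounded. By (i), each limit point minimizes $\cE$, so it equals $\rho$. Since $\hbar E\to e$, the lower bounds for the kinetic and the potential energy are both attained. In particular $\hbar\int\tau_\Psi\to\frac{\pi^2}{3}\int\rho^3$. Finally, \eqref{neumann} gives $\liminf\hbar\int g\tau_\Psi\geq\frac{\pi^2}{3}\int g\rho^3$ for continuous $g$ with $0\leq g\leq1$. Applying this to $g$ and to $1-g$ finishes the proof.
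\end{proof}

For a probability measure $\nu$ on $J$, let $Q_\nu:(0,1)\to J$ be its quantile function. If $\nu$ has a density, then the pointwise derivative satisfies $Q_\nu'=1/(\nu\circ Q_\nu)$ almost everywhere. Therefore
\begin{equation}\label{quantile}
    \int_J\nu^3=\int_0^1(Q_\nu')^{-2}\,ds.
\end{equation}
The distributional derivative of $Q_\nu$ dominates $Q_\nu'\,ds$. For $0<\delta<1/2$, the map $\nu\mapsto Q_\nu$ is continuous from $\cM_1(J)$ to $L^2(\delta,1-\delta)$, by dominated convergence. We write
\begin{equation*}
    d_\delta(\nu,\nu')=\|Q_\nu-Q_{\nu'}\|_{L^2(\delta,1-\delta)}.
\end{equation*}

\subsection{Preliminaries on probability}

Random elements $Y_\hbar$ of a Polish space satisfy the LDP with speed $s_\hbar\to\infty$ and lower semicontinuous rate function $I\geq0$ if
\begin{equation*}
    \liminf_{\hbar\to0}\frac1{s_\hbar}\log\PP[Y_\hbar\in U]\geq-\inf_UI,\qquad
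    \limsup_{\hbar\to0}\frac1{s_\hbar}\log\PP[Y_\hbar\in F]\leq-\inf_FI
\end{equation*}
for all open $U$ and all closed $F$. The rate function is \emph{good} when its sublevel sets are compact. The family is \emph{exponentially tight} if, for each $\alpha$, it leaves some compact set with probability $O(e^{-\alpha s_\hbar})$. We use the following results from \cite{DZ}.

\begin{theorem}[{\cite[Lemmas 4.1.23, 4.3.4 and 4.3.6]{DZ}}]\label{general}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item An exponentially tight sequence has a subsequence which satisfies an LDP with a good rate function.
\item Suppose that $Y_\hbar$ satisfies the LDP with a good rate function $I$, and let $h$ be bounded. If $h$ is lower semicontinuous, then $\liminf s_\hbar^{-1}\log\E e^{s_\hbar h(Y_\hbar)}\geq\sup(h-I)$. If $h$ is upper semicontinuous, then $\limsup s_\hbar^{-1}\log\E e^{s_\hbar h(Y_\hbar)}\leq\sup(h-I)$.
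\end{enumerate}
\end{theorem}

In particular, if $h$ is bounded and continuous and $h-I$ has a unique maximizer, then $Y_\hbar$ converges to that maximizer under the laws tilted by $e^{s_\hbar h(Y_\hbar)}$.

We do not know whether the functional $\Lambda$ of Theorem A is differentiable. In the next variant of the G\"artner--Ellis theorem, independence takes the place of differentiability.

\begin{lemma}\label{divisible}
Let $Y_\hbar$ be random vectors in $\R^k$, and let $\Lambda:\R^k\to\R$. Suppose that, for every $p\geq1$, the vector $Y_\hbar$ has the law of a sum of independent vectors $Y_\hbar^1,\dots,Y_\hbar^p$ such that
\begin{equation*}
    s_\hbar^{-1}\log\E e^{s_\hbar\langle\xi,Y^j_\hbar\rangle}\longrightarrow\Lambda(\xi)/p,\qquad\xi\in\R^k.
\end{equation*}
Then $\liminf s_\hbar^{-1}\log\PP[Y_\hbar\in U]\geq-\Lambda^*(y)$ whenever $U$ is open and $y\in U$. Here $\Lambda^*$ is the Legendre transform of $\Lambda$.
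\end{lemma}

\begin{proof}
Suppose that $\Lambda$ is differentiable at $\xi_1,\dots,\xi_p$. The G\"artner--Ellis lower bound \cite[Theorem 2.3.6 and Lemma 2.3.9]{DZ} applies to $Y^j_\hbar$ at the exposed point $\nabla\Lambda(\xi_j)/p$. By independence,
\begin{equation}\label{average}
    \liminf s_\hbar^{-1}\log\PP[Y_\hbar\in U]\geq-\frac1p\sum_{j=1}^p\bigl(\langle\xi_j,\nabla\Lambda(\xi_j)\rangle-\Lambda(\xi_j)\bigr),
\end{equation}
provided that $p^{-1}\sum_j\nabla\Lambda(\xi_j)\in U$.

By the convexity of $\Lambda^*$, we may assume that $y$ is in the relative interior of its domain. Then $y\in\partial\Lambda(\xi)$ for some $\xi$. By \cite[Theorem 25.6]{Roc}, $y$ is a convex combination of limits of gradients of $\Lambda$ at points tending to $\xi$. Approximate the coefficients by rational numbers with a common denominator $p$. This gives points $\xi_1,\dots,\xi_p$, arbitrarily close to $\xi$, whose average gradient is arbitrarily close to $y$. The right side of \eqref{average} is then arbitrarily close to $\Lambda(\xi)-\langle\xi,y\rangle=-\Lambda^*(y)$.
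\end{proof}

\section{Main results}

\subsection{Gaussian tails in traps without symmetry}

In this subsection $V$ is a smooth trap satisfying Condition $\mathfrak W$. Fix a real function $f$ with $\|f\|_\infty+\|\nabla f\|_\infty\leq1$, and put
\begin{equation*}
    X=\sum_if(x_i),\qquad\psi(t)=\log\E e^{t(X-\E X)},\qquad\Psi_t=\frac{e^{tX/2}\Psi}{\|e^{tX/2}\Psi\|}.
\end{equation*}
The tilted state $\Psi_t$ is the Slater determinant of the space $e^{tf/2}\ran\Pi$. If $\Pi_t$ is the orthogonal projection onto this space, then
\begin{equation}\label{derivatives}
    \psi'(t)=\Tr f(\Pi_t-\Pi),\qquad\psi''(t)=\operatorname{Var}_{\Psi_t}X=\|\Pi_t^\perp f\Pi_t\|_2^2.
\end{equation}
By \eqref{agmon}, the energy of the tilted state satisfies
\begin{equation}\label{tiltenergy}
    \langle\Psi_t,(\bH-E)\Psi_t\rangle\leq\hbar^2t^2N/4.
\end{equation}

\begin{proposition}\label{upperpsi}
If $\|g\|_\infty+\|\nabla g\|_\infty\leq1$, then for all $t\in\R$,
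\begin{equation}\label{response}
    |\Tr g(\Pi_t-\Pi)|\leq C(1+|t|)\hbar^{1-d}.
\end{equation}
Moreover, $\psi(t)\leq Ct^2\hbar^{1-d}$ for all $t\in\R$.
\end{proposition}

\begin{proof}
Matrix entries refer to the eigenbasis. The one-particle form of \eqref{agmon} gives $\sum_b(\lambda_b-\lambda_a)|g_{ab}|^2\leq\hbar^2$. When we sum over $a\leq N$, the terms with $b\leq N$ cancel, and we are left with
\begin{equation*}
    \sum_{a\leq N<b}(\lambda_b-\lambda_a)|g_{ab}|^2\leq\hbar^2N.
\end{equation*}
So the rows with $\lambda_a<\mu-\hbar$ contribute at most $\hbar N$ to $\|\Pi^\perp g\Pi\|_2^2$. Each other row contributes at most $1$. Condition $\mathfrak W$ now yields
\begin{equation}\label{variance}
    \|\Pi^\perp g\Pi\|_2^2\leq C\hbar^{1-d}.
\end{equation}

Let $\Gamma=\Pi_t-\Pi$. Then $\Tr\Gamma=0$, and
\begin{equation*}
    \Gamma^2=\Pi^\perp\Gamma\Pi^\perp-\Pi\Gamma\Pi,\qquad\Pi^\perp\Gamma\Pi^\perp\geq0\geq\Pi\Gamma\Pi.
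\end{equation*}
The left side of \eqref{tiltenergy} therefore equals $\sum_a|\lambda_a-\mu|(\Gamma^2)_{aa}$, where $0\leq(\Gamma^2)_{aa}\leq1$. Put $\delta=\hbar(1+|t|)$. If $\delta\leq1$, we separate the indices with $|\lambda_a-\mu|\leq\delta$ and obtain
\begin{equation*}
    \|\Gamma\|_2^2\leq C\delta\hbar^{-d}+\delta N\leq C(1+|t|)\hbar^{1-d}.
\end{equation*}
If $\delta>1$, the same bound follows from $\|\Gamma\|_2^2\leq2N$. Decomposing $\Gamma$ into its four blocks, we find
\begin{equation*}
    |\Tr g\Gamma|\leq\|\Gamma\|_2^2+2\|\Pi^\perp g\Pi\|_2\|\Gamma\|_2,
\end{equation*}
which proves \eqref{response}.

In particular, $|\psi'(t)|\leq C|t|\hbar^{1-d}$ for $|t|\geq1$. For $|t|\leq1$ we use the identity
\begin{equation*}
    \Pi_t^\perp f\Pi_t=\Pi_t^\perp e^{tf/2}(\Pi^\perp f\Pi)e^{-tf/2}\Pi_t.
\end{equation*}
Together with \eqref{derivatives} and \eqref{variance}, it gives $\psi''(t)\leq C\hbar^{1-d}$. Since $\psi(0)=\psi'(0)=0$, the bound on $\psi$ follows by integration.
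\end{proof}

For the opposite inequality we apply the uncertainty principle to $X$ and its current. This is a familiar way to bound ground state fluctuations from below; see \cite{PS}. Here it must be carried out in the tilted states, for $t$ as large as $c/\hbar$.

\begin{proposition}\label{lowerpsi}
Suppose in addition that $f\in C_c^\infty(\R^d)$ is not locally constant on $\{V<\mu\}$. Then there is $c>0$ such that $\psi''(t)\geq c\hbar^{1-d}$ for all small $\hbar$ and all $0<|t|\leq c/\hbar$.
\end{proposition}

\begin{proof}
Constants in this proof may depend on $f$. Write $\Phi=\Psi_t$ and $\varepsilon=\hbar t/2$, and assume $|\varepsilon|\leq1$. Let $B=\nabla X\cdot\nabla+\frac12\Delta X$. Conjugating the eigenvalue equation by $e^{tX/2}$ gives
\begin{equation}\label{conjugated}
    (\bH-E)\Phi=\varepsilon^2|\nabla X|^2\Phi-2\varepsilon\hbar B\Phi.
\end{equation}
For a smooth function $G$ that is bounded together with its gradient, integration by parts gives
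\begin{equation}\label{parts}
    2\langle G\Phi,B\Phi\rangle=-\int\Phi^2\,\nabla G\cdot\nabla X.
\end{equation}

Let $\phi_s$ be the flow of $\nabla f$ on $\R^d$. The function
\begin{equation*}
    \Phi_s(x)=\Phi(\phi_sx_1,\dots,\phi_sx_N)\prod_i\det D\phi_s(x_i)^{1/2}
\end{equation*}
is normalized and antisymmetric, so $q(s)=\langle\Phi_s,(\bH-E)\Phi_s\rangle$ is nonnegative. A change of variables shows that
\begin{equation*}
    q(s)+E=\sum_i\int\Bigl(\hbar^2|A_s(y_i)\nabla_i\Phi+b_s(y_i)\Phi|^2+V(\phi_{-s}y_i)\Phi^2\Bigr)dy.
\end{equation*}
Here $A_s$ and $b_s$ are smooth in all variables. Outside the support of $f$, we have $A_s=1$, $b_s=0$ and $\phi_s=\id$. Since $\hbar^2\|\nabla\Phi\|^2\leq CN$, it follows that $|q''(s)|\leq CN$ for $|s|\leq1$. By \eqref{tiltenergy}, $q(0)\leq\varepsilon^2N$. Taylor's formula and the inequalities $q(\pm\varepsilon)\geq0$ now imply
\begin{equation*}
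    |q'(0)|\leq C|\varepsilon|N.
\end{equation*}

The orbitals of $\Phi$ are smooth, so $s\mapsto\Phi_s$ is differentiable in the form norm, with derivative $B\Phi$ at $s=0$. By \eqref{conjugated} and \eqref{parts},
\begin{equation*}
    q'(0)=2\langle(\bH-E)\Phi,B\Phi\rangle=-4\varepsilon\hbar\|B\Phi\|^2+O(\varepsilon^2N).
\end{equation*}
Thus $\|B\Phi\|^2\leq CN/\hbar$. Now take $G=X-\E_\Phi X$ in \eqref{parts}. The Cauchy--Schwarz inequality gives
\begin{equation*}
    \bigl(\Tr|\nabla f|^2\Pi_t\bigr)^2\leq4\psi''(t)\|B\Phi\|^2\leq C\hbar^{-d-1}\psi''(t).
\end{equation*}
By \eqref{localweyl} and \eqref{response}, the trace on the left is at least $c\hbar^{-d}$ when $\hbar(1+|t|)$ is small enough. This proves the claim.
\end{proof}

\begin{theorem}\label{thmtails}
Let $d\geq1$, and let $V$ be a smooth trap satisfying Condition $\mathfrak W$. For small $\hbar$, the variable $Z_f=\hbar^{(d-1)/2}(\Theta_\hbar(f)-\E\Theta_\hbar(f))$ has the following properties.
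\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\|f\|_\infty+\|\nabla f\|_\infty\leq1$, then $\PP[Z_f\geq s]\leq e^{-cs^2}$ for every $s\geq0$.
\item If $f\in C_c^\infty(\R^d)$ is not locally constant on $\{V<\mu\}$, then $\PP[Z_f\geq s]\geq e^{-C_fs^2}$ for $1\leq s\leq c_f\hbar^{-(d+1)/2}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{upperpsi} says that $\E e^{aZ_f}\leq e^{Ca^2}$ for all $a$, and (i) follows from Markov's inequality. For (ii), we may rescale $f$ so that $\|f\|_\infty+\|\nabla f\|_\infty\leq1$. Proposition \ref{lowerpsi} then gives $\E e^{aZ_f}\geq e^{ca^2}$ for $0<a\leq c\hbar^{-(d+1)/2}$. By the Paley--Zygmund inequality,
\begin{equation*}
    \PP\Bigl[Z_f\geq ca-\frac{\log2}{a}\Bigr]\geq\frac{(\E e^{aZ_f})^2}{4\,\E e^{2aZ_f}}\geq\frac14e^{-4Ca^2}.
\end{equation*}
It remains to take $a$ to be a large constant multiple of $s$.
\end{proof}

\subsection{Large deviations on an interval}

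We return to the setting \eqref{setting1} and put $L_\hbar=(m/N)\Theta_\hbar$.

\begin{theorem}\label{thm1d}
The measures $L_\hbar$ satisfy an LDP on $\cM_m(J)$ with speed $\hbar^{-2}$ and good rate function $I_W$. The only zero of $I_W$ is $\rho$, and $I_W(\nu)=\infty$ if $\nu$ has an atom. If $u$ is bounded and has finitely many discontinuities, then
\begin{equation}\label{laplace1}
    \lim_{\hbar\to0}\hbar^2\log\E e^{\Theta_\hbar(u)/\hbar}=\sup_\nu\Bigl\{\int u\,d\nu-I_W(\nu)\Bigr\}.
\end{equation}
\end{theorem}

Replacing $(\hbar,W,W_\hbar,\mu)$ by $(\hbar/m,W/m^2,W_\hbar/m^2,\mu/m^2)$ leaves the process unchanged, divides $\rho$ by $m$, and divides lengths by $m^2$. We therefore assume that $m=1$. For $T\in\cG$, write
\begin{equation*}
    \cE[T]=\cE(T_*\rho)=\int\Bigl(\frac{\pi^2\rho^3}{3(T')^2}+W(T)\rho\Bigr).
\end{equation*}
We begin with the lower bound, which comes from transporting the ground state along a path.

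\begin{proposition}\label{lower1d}
Let $U\subset\cM_1(J)$ be open, and let $(T_t)$ be a polygonal path in $\cG$ with $T_0=\id$ and $(T_1)_*\rho\in U$. Then
\begin{equation*}
    \liminf_{\hbar\to0}\hbar^2\log\PP[L_\hbar\in U]\geq-2\Len(T_\bullet).
\end{equation*}
\end{proposition}

\begin{proof}
Restriction identifies the antisymmetric problem with the Dirichlet problem on the chamber $\mathcal C=\{x_1<\dots<x_N\}$. In this proof we normalize all states in $L^2(\mathcal C)$. Since $\mathcal C$ is connected, we may assume that its ground state $\Psi$ is strictly positive. Put $S=\log\Psi$, which is of class $C^2$ on $\mathcal C$. For real $\chi$ in the form domain, we have
\begin{equation}\label{jacobi}
    \hbar^2\|\nabla\chi-\chi\nabla S\|^2\leq\langle\chi,(\bH-E)\chi\rangle.
\end{equation}
Indeed, integration by parts gives equality when $\chi\in C_c^\infty(\mathcal C)$, and Fatou's lemma gives the general case.

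Let $T_t$ act on each coordinate. It preserves $\mathcal C$, so we can define a normalized state $\chi_t$ by
\begin{equation*}
    \chi_t(T_ty)=\Psi(y)\prod_iT_t'(y_i)^{-1/2}.
\end{equation*}
If $y$ has density $\Psi^2$, then $T_ty$ has density $\chi_t^2$. The state $\chi_t$ is again a Slater determinant, and
\begin{equation*}
    \langle\chi_t,\bH\chi_t\rangle=\sum_{j\leq N}\int_J\biggl(\frac{\hbar^2}{(T_t')^2}\Bigl|\varphi_j'-\frac{T_t''}{2T_t'}\varphi_j\Bigr|^2+W_\hbar(T_t)\varphi_j^2\biggr).
\end{equation*}
The terms containing $T_t''$ contribute $O(\hbar N)$, and all the maps $T_t$ equal the identity outside one compact set. By Lemma \ref{semiclassical}(ii),
\begin{equation}\label{limitenergy}
    \hbar\langle\chi_t,(\bH-E)\chi_t\rangle\longrightarrow\cE[T_t]-e,
\end{equation}
boundedly in $t$. Define a vector field $v_t$ on $\mathcal C$ by $v_t(T_ty)=\partial_tT_ty$. The same lemma gives, again boundedly in $t$,
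\begin{equation}\label{limitspeed}
    \hbar\|\chi_tv_t\|^2=\hbar\int|\partial_tT_t|^2n_\Psi\longrightarrow\|\partial_tT_t\|_{L^2(\rho)}^2.
\end{equation}

The relative entropy of $\chi_1^2$ with respect to $\Psi^2$ is
\begin{align*}
    \operatorname{Ent}&=\E\Bigl[2S(y)-2S(T_1y)-\sum_i\log T_1'(y_i)\Bigr]\\
    &=-2\int_0^1\!\!\int_{\mathcal C}\chi_t^2\,v_t\cdot\nabla S\,dx\,dt+O(N).
\end{align*}
Fubini's theorem applies here because, by \eqref{jacobi}, $\chi_t\nabla S$ is bounded in $L^2$ uniformly in $t$. We also have $2\int\chi_tv_t\cdot\nabla\chi_t=-\int\chi_t^2\operatorname{div}v_t=O(N)$. Hence
\begin{align*}
    \operatorname{Ent}&=2\int_0^1\langle\chi_tv_t,\nabla\chi_t-\chi_t\nabla S\rangle\,dt+O(N)\\
    &\leq\frac2\hbar\int_0^1\|\chi_tv_t\|\,\langle\chi_t,(\bH-E)\chi_t\rangle^{1/2}dt+O(N).
\end{align*}
By \eqref{limitenergy} and \eqref{limitspeed}, $\limsup\hbar^2\operatorname{Ent}\leq2\Len(T_\bullet)$.

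Lemma \ref{semiclassical}(ii) and the bound $\operatorname{Var}\Theta_\hbar(f)\leq N\|f\|_\infty^2$ show that $L_\hbar\to\rho$ in probability. Under the density $\chi_1^2$ we therefore have $L_\hbar\to(T_1)_*\rho$, so the event $\{L_\hbar\in U\}$ has probability $p_\hbar\to1$. The entropy inequality $-p_\hbar\log\PP[L_\hbar\in U]\leq\operatorname{Ent}+\log2$ completes the proof.
\end{proof}

We turn to the upper bound. Choose a compact interval $K_0\subset J$ containing $\{W\leq2\mu+2\}$. Let $u\geq0$ vanish on $K_0$ and increase away from it, with $|u'|^2=W/4$ outside $K_0$. By our assumptions on $W$, the function $u$ tends to $\infty$ at both ends of $J$. Hence the sets $\{\nu:\int u\,d\nu\leq\alpha\}$ are compact. Lemma \ref{tight} applies for small $\hbar$, and shows that $L_\hbar$ is exponentially tight.

By Theorem \ref{general}(i), every sequence $\hbar\to0$ has a subsequence along which an LDP holds, with some good rate function $\tilde I$. We fix such a subsequence. We will identify $\tilde I$ by a comparison argument for a Hamilton--Jacobi inequality, in the spirit of \cite{FK}. The inequality is the following.

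\begin{lemma}\label{slope}
Let $\tilde I(\nu_0)<\infty$, $a\geq0$ and $0<\delta<1/2$. Suppose that
\begin{equation*}
    \tilde I(\nu)\geq\tilde I(\nu_0)-2a\,d_\delta(\nu,\nu_0)
\end{equation*}
for all $\nu$ in a neighborhood of $\nu_0$. Then $\cE(\nu_0)-e\leq a^2$.
\end{lemma}

\begin{proof}
Let $b(\nu)$ be the bounded Lipschitz distance from $\nu$ to $\nu_0$. Choose $r>0$ so that the assumed inequality and the bound $d_\delta(\nu,\nu_0)\leq1$ both hold on $\{b\leq2r\}$. Given $\varepsilon>0$ and $M>\tilde I(\nu_0)/r$, put
\begin{equation*}
    h(\nu)=a\min(d_\delta(\nu,\nu_0),1)+\varepsilon b(\nu)+M(b(\nu)-r)_+.
\end{equation*}
This function is bounded and continuous, and $\nu_0$ is the only minimizer of $\tilde I+2h$. Let $\Phi$ be the normalization of $\exp(-\hbar^{-2}h(L_\hbar))\Psi$. It is antisymmetric, and $L_\hbar\to\nu_0$ in probability under $\Phi^2$. In particular $\hbar n_\Phi\to\nu_0$.

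Both $b(L_\hbar)$ and $d_\delta(L_\hbar,\nu_0)$ are Lipschitz functions on $J^N$ with constant $N^{-1/2}$. So \eqref{agmon} gives
\begin{equation*}
    \hbar\langle\Phi,(\bH-E)\Phi\rangle\leq\frac1{\hbar N}\int\bigl(a+\varepsilon+M\mathbf 1_{\{b(L_\hbar)\geq r\}}\bigr)^2\Phi^2\longrightarrow(a+\varepsilon)^2.
\end{equation*}
Apply Lemma \ref{semiclassical}(i), and then let $\varepsilon\to0$.
\end{proof}

Let $D(T)$ be the infimum of the lengths of polygonal paths from $\id$ to $T\in\cG$. Fix a compact interval $K\subset J$ containing the support of $\rho$. Every smooth map $T:K\to J$ with $T'>0$ extends to an element of $\cG$, and $\cE[T]$ and $D(T)$ do not depend on the extension. The next lemma approximates general measures by smooth images of $\rho$.

\begin{lemma}\label{approx}
Let $\cK\subset\cM_1(J)$ be compact, let $0<\delta<1/10$, and put $\theta=1-5\delta$. There is a continuous map $\nu\mapsto T^\delta_\nu$ from $\cM_1(J)$ to $C^1(K)$, whose values are smooth maps $K\to J$ with positive derivative, such that:
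\begin{enumerate}[label=\textup{(\roman*)}]
\item $\|T^\delta_\nu-T^\delta_{\nu'}\|_{L^2(\rho)}\leq\theta^{-1/2}d_\delta(\nu,\nu')$ for all $\nu,\nu'$;
\item $\cE[T^\delta_\nu]\leq\theta^{-4}\cE(\nu)+\delta$ for $\nu\in\cK$;
\item the bounded Lipschitz distance from $(T^\delta_\nu)_*\rho$ to $\nu$ is $O(\delta)$, uniformly for $\nu\in\cK$;
\item if $\nu_\delta\in\cK$ and $\cE(\nu_\delta)\leq e+C_1\delta$ for a fixed $C_1>0$, then $D(T^\delta_{\nu_\delta})\to0$ as $\delta\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\rho$ is continuous and $\theta<1-4\delta$, there is a smooth map $F:K\to[2\delta,1-2\delta]$ with $F'>\theta\rho$. It satisfies $F_*\rho\leq\theta^{-1}ds$. Let $k_\eta\geq0$ be a mollifier supported in $(-\eta,\eta)$, where $\eta<\delta$ will be chosen below. Define
\begin{equation*}
    T^\delta_\nu=(1-\eta)\,(Q_\nu*k_\eta)\circ F+\eta\,\id.
\end{equation*}
Only the values of $Q_\nu$ on $(\delta,1-\delta)$ enter this formula. The continuity, the positivity of the derivative, and (i) follow at once.

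By tightness, a compact interval $K'\subset J$ contains $K$ and all the sets $Q_\nu([\delta,1-\delta])$ with $\nu\in\cK$. Since $Q_\nu$ is monotone,
\begin{equation*}
    \|Q_\nu*k_\eta-Q_\nu\|_{L^1(2\delta,1-2\delta)}\leq\eta|K'|.
\end{equation*}
Hence $T^\delta_\nu-Q_\nu\circ F\to0$ in $L^1(\rho)$ as $\eta\to0$, uniformly on $\cK$. The probability measure $(Q_\nu\circ F)_*\rho$ is at most $\theta^{-1}\nu$, so it is within $O(\delta)$ of $\nu$ in total variation. For small $\eta$ we obtain (iii). Since $W$ is uniformly continuous on $K'$, we also obtain
\begin{equation*}
    \int W(T^\delta_\nu)\rho\leq\theta^{-1}\int W\,d\nu+\delta.
\end{equation*}
If $\cE(\nu)<\infty$, then the inequality $\rho\leq F'/\theta$, Jensen's inequality and \eqref{quantile} give
\begin{equation*}
    (1-\eta)^2\int\frac{\rho^3}{((T^\delta_\nu)')^2}\leq\theta^{-3}\int_{2\delta}^{1-2\delta}\frac{ds}{(Q_\nu'*k_\eta)^2}\leq\theta^{-3}\int\nu^3.
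\end{equation*}
As $(1-\eta)^2\geq\theta$, this proves (ii).

For (iv), write $T_\delta=T^\delta_{\nu_\delta}$. By \eqref{outside}, the set $\{W>\mu+2C_1\}$ has $\nu_\delta$-measure at most $\delta/2$. Therefore $T_\delta$ takes its values in a compact subinterval of $J$ that does not depend on $\delta$. Every limit point of $\nu_\delta$ minimizes $\cE$, so $\nu_\delta\to\rho$. By (iii), $(T_\delta)_*\rho\to\rho$ as well. The quantile functions $T_\delta\circ Q_\rho$ thus converge boundedly almost everywhere to $Q_\rho$, which means that $\|T_\delta-\id\|_{L^2(\rho)}\to0$. On the segment from $\id$ to $T_\delta$, the potential energy is bounded independently of $\delta$. So is the kinetic energy, by convexity and (ii). Hence the length of this segment tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1d}]
\emph{(1) Identification of the rate function.}
It suffices to show that every subsequential rate function $\tilde I$ equals $I_W$. Proposition \ref{lower1d} and the lower semicontinuity of $\tilde I$ give $\tilde I\leq I_W$.

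For the converse, fix $\nu_*$ with $\tilde I(\nu_*)<\infty$, a number $M>\tilde I(\nu_*)$, and $0<\varepsilon<1$. Apply Lemma \ref{approx} to $\cK=\{\tilde I\leq M\}$, and set
\begin{equation*}
    g_\delta(\nu)=\min\bigl(2(1-\varepsilon)D(T^\delta_\nu),M\bigr).
\end{equation*}
Take any $\nu_0$ and any $a>(1-\varepsilon)\theta^{-1/2}(\cE[T^\delta_{\nu_0}]-e)^{1/2}$. Join $T^\delta_{\nu_0}$ to $T^\delta_\nu$ by a segment. By Lemma \ref{approx}(i) and the continuity of $\cE[\cdot]$ in $C^1(K)$,
\begin{equation}\label{glip}
    |g_\delta(\nu)-g_\delta(\nu_0)|\leq2a\,d_\delta(\nu,\nu_0)\qquad\text{for $\nu$ near $\nu_0$}.
\end{equation}
In particular $g_\delta$ is continuous, so $\tilde I-g_\delta$ attains its minimum at some $\nu_\delta$. Since $\inf\tilde I=0$ and $0\leq g_\delta\leq M$, we have $\nu_\delta\in\cK$.

By \eqref{glip}, Lemma \ref{slope} applies at $\nu_\delta$. It shows that $\cE(\nu_\delta)$ is finite and that
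\begin{align*}
    \cE(\nu_\delta)-e&\leq(1-\varepsilon)^2\theta^{-1}\bigl(\cE[T^\delta_{\nu_\delta}]-e\bigr)\\
    &\leq(1-\varepsilon)^2\theta^{-5}\bigl(\cE(\nu_\delta)-e\bigr)+O(\delta),
\end{align*}
where the second line uses Lemma \ref{approx}(ii). For small $\delta$ we have $(1-\varepsilon)^2\theta^{-5}\leq1-\varepsilon$. Hence $\cE(\nu_\delta)-e=O(\delta)$, with a constant depending on $\varepsilon$. Lemma \ref{approx}(iv) now gives $g_\delta(\nu_\delta)\to0$. By minimality,
\begin{equation*}
    \tilde I(\nu_*)\geq g_\delta(\nu_*)-g_\delta(\nu_\delta)=g_\delta(\nu_*)-o(1).
\end{equation*}
By Lemma \ref{approx}(iii) and the definition \eqref{rate1}, $\liminf_{\delta\to0}2D(T^\delta_{\nu_*})\geq I_W(\nu_*)$. Thus $\tilde I(\nu_*)\geq\min((1-\varepsilon)I_W(\nu_*),M)$. Since $M>\tilde I(\nu_*)$ and $\varepsilon$ is arbitrary, $\tilde I(\nu_*)\geq I_W(\nu_*)$.

\emph{(2) Zeros and atoms.}
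If $I_W(\nu)=0$, then Lemma \ref{slope} with $a=0$ gives $\cE(\nu)=e$, so $\nu=\rho$. A zero exists because $I_W$ is good.

Suppose that $\nu$ has an atom. Choose $\zeta\in C_c^\infty(0,1)$ with $\zeta\geq0$ and $\int\zeta=1$, supported in an interval on which $Q_\nu$ is constant. The function $q(\nu')=-\int\zeta'Q_{\nu'}$ is continuous, vanishes at $\nu$, and satisfies $q(\nu')\geq\int\zeta Q_{\nu'}'$. By \eqref{quantile} and Jensen's inequality, $\cE\geq c\,q^{-2}$. Hence there is $q_0\in(0,q(\rho))$ such that $(\cE-e)^{1/2}\geq c'/q$ wherever $q\leq q_0$. Along any path,
\begin{equation*}
    \Bigl|\frac{d}{dt}q((T_t)_*\rho)\Bigr|\leq\|\zeta'\|_{L^2}\|\partial_tT_t\|_{L^2(\rho)}.
\end{equation*}
A path from $\rho$ to $\nu'$ therefore has length at least $c''\log(q_0/q(\nu'))$. Letting $\nu'\to\nu$, we get $I_W(\nu)=\infty$.

\emph{(3) The Laplace transform.}
Let $u_-\leq u\leq u_+$ be the lower and upper semicontinuous envelopes of $u$. Apply Theorem \ref{general}(ii) to $\nu\mapsto\int u_\pm\,d\nu$. By step (2), these two functions agree wherever $I_W$ is finite. Since $\hbar N\to1$, this proves \eqref{laplace1}.
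\end{proof}

\subsection{A spectral inequality for radial traps}

From now on $d\geq2$ and $V$ is a radial trap. Let $Y$ be a normalized spherical harmonic of degree $\ell$. On functions of the form $r^{(1-d)/2}\varphi(r)Y$, the operator $H_\hbar$ acts on $\varphi$ as
\begin{equation*}
    H_{\hbar,\ell}=-\hbar^2\partial_r^2+W_{\hbar,\ell},\qquad
    W_{\hbar,\ell}(r)=V(r)+\hbar^2\,\frac{(\ell+d/2-1)^2-1/4}{r^2}.
\end{equation*}
This operator occurs with multiplicity $g_d(\ell)\sim2\ell^{d-2}/(d-2)!$. Let $\Pi_\ell$ be its spectral projection on $(-\infty,\mu]$, and let $N_\ell$ be the rank of $\Pi_\ell$. By the min-max principle, $N_\ell\leq N_0$. Comparison with the radial Neumann eigenvalues of a large ball gives $N_0\leq C/\hbar$. Finally, for each $\varepsilon>0$ and all small $\hbar$, we have $N_\ell=0$ whenever $\hbar\ell\geq\kappa_*+\varepsilon$, because then $W_{\hbar,\ell}>\mu$.

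The event that a set is empty has no interior in the weak topology, so an LDP does not bound its probability from below. For that purpose we need an inequality of Jerison--Lebeau type \cite{JL}. As $V$ is only continuous, we prove it with the sidewise energy estimate for the wave equation, a device from control theory \cite{Zua}.

\begin{proposition}\label{spectral}
For every nonempty open interval $\omega\subset(0,\infty)$ there is a constant $C$ such that, for small $\hbar$,
\begin{equation*}
    \int_{\R^d}|\phi|^2\leq e^{C/\hbar}\int_{\{|x|\in\omega\}}|\phi|^2,\qquad\phi\in\ran\Pi.
\end{equation*}
\end{proposition}

\begin{proof}
Both sides split over an orthonormal basis of spherical harmonics. So it suffices to take a real unit vector $\varphi\in\ran\Pi_\ell$ and to prove that $\varepsilon:=\|\varphi\|_{L^2(\omega)}$ is at least $e^{-C/\hbar}$, uniformly in $\ell$. We may assume that $\omega=(r_0-3b,r_0+3b)$ with $r_0>3b$. Put $k=\hbar(\ell+1)$, which is bounded, and $\phi=r^{(1-d)/2}\varphi Y$.

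\emph{(1) Localization.}
We claim that there are constants $R>r_0+3b$ and $c>0$ such that $ck<r_0-3b$ and
\begin{equation}\label{half}
    \int_{ck}^R\varphi^2\geq\frac12.
\end{equation}
We know that $\hbar^2\|\nabla\phi\|^2+\int V|\phi|^2\leq\mu$. The potential term shows that the mass on $r>R$ is small when $R$ is large. If $\ell\geq1$, the angular part of the gradient gives $k^2\int\varphi^2r^{-2}\leq4\mu$, so the mass on $r<ck$ is at most $4\mu c^2$. If $\ell=0$, take $p>2$ close to $2$ and put $\beta=d(1/2-1/p)$. The H\"older and Gagliardo--Nirenberg inequalities give
\begin{equation*}
    \|\phi\|_{L^2(|x|<c\hbar)}\leq C(c\hbar)^\beta\|\phi\|_{L^p}\leq C(c\hbar)^\beta\|\nabla\phi\|^\beta\leq Cc^\beta.
\end{equation*}
This proves \eqref{half}.

\emph{(2) Energy identities.}
Expand $\varphi=\sum_ja_j\varphi_j$ in eigenfunctions of $H_{\hbar,\ell}$, whose eigenvalues $\lambda_j$ lie in $[1,\mu]$. Write $W=W_{\hbar,\ell}$. The function
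\begin{equation*}
    u(t,r)=\sum_ja_j\cos(t\sqrt{\lambda_j}/\hbar)\varphi_j(r)
\end{equation*}
is entire in $t$, is of class $C^2$ for $r>0$, and solves $\hbar^2(u_{tt}-u_{rr})+Wu=0$. Let $w(r)=C_0(1+k/r)$, where $C_0\geq1$ is chosen so that $|W|\leq w^2$ on $(0,R]$. Put
\begin{equation*}
    \mathfrak e=\hbar^2|u_t|^2+\hbar^2|u_r|^2+w^2|u|^2,\qquad\mathfrak p=2\hbar^2u_tu_r.
\end{equation*}
For real $t$ we have $|\mathfrak p|\leq\mathfrak e$, and
\begin{align}
    \partial_t\mathfrak e-\partial_r\mathfrak p&=2(w^2-W)uu_t,\label{forward}\\
    \partial_r\mathfrak e-\partial_t\mathfrak p&=2(w^2+W)uu_r+2ww'u^2.\label{sidewise}
\end{align}
Since $|w'|/w\leq1/r\leq w/\hbar$, both right sides are at most $4w\mathfrak e/\hbar$ in absolute value.

\emph{(3) Propagation in time.}
For complex $t$, the $L^2(0,\infty)$ norms of $u$, $\hbar u_t$ and $\hbar^2u_{tt}$ are at most $Ce^{C|\operatorname{Im}t|/\hbar}$. By the equation, the same bound holds for $\hbar^2u_{rr}$ in $L^2(\omega)$. We combine this with the interpolation inequality $\|\hbar v'\|^2\leq C\|v\|(\|\hbar^2v''\|+\|v\|)$ in $L^2(\omega)$, and with $u_t(0,\cdot)=0$. The result is
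\begin{equation}\label{twobounds}
    \int_\omega\mathfrak e(t,r)\,dr\leq Ce^{C|\operatorname{Im}t|/\hbar},\qquad\int_\omega\mathfrak e(0,r)\,dr\leq C\varepsilon.
\end{equation}
Let $P(t)=\int_{|r-r_0|\leq b}\mathfrak e(t,r)\,dr$. Integrate \eqref{forward} over the shrinking intervals $|r-r_0|\leq3b-|t|$, and apply Gronwall's inequality. This gives $P(t)\leq e^{C/\hbar}\varepsilon$ for $t\in[-b,b]$.

The function $P$ is the squared norm of an entire function with values in a Hilbert space, so $\log P$ is subharmonic. Put $L=R+1$. We apply the two-constants theorem in the disc $|t|<2L$ slit along $[-b,b]$, using the first bound in \eqref{twobounds} on the circle. It yields $\alpha>0$, depending only on $b$ and $L$, such that $P(t)\leq e^{C/\hbar}\varepsilon^\alpha$ on $[-L,L]$. Hence, for some $r_1\in[r_0-b,r_0+b]$,
\begin{equation*}
    \int_{-L}^L\mathfrak e(t,r_1)\,dt\leq e^{C/\hbar}\varepsilon^\alpha.
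\end{equation*}

\emph{(4) Propagation in space.}
Integrate \eqref{sidewise} over the shrinking intervals $|t|\leq L-|r-r_1|$. For $ck\leq r\leq R$, Gronwall's inequality gives
\begin{equation*}
    \int_{-1}^1\mathfrak e(t,r)\,dt\leq\exp\Bigl(\frac4\hbar\int_{ck}^Rw\Bigr)e^{C/\hbar}\varepsilon^\alpha.
\end{equation*}
The integral of $w$ is at most $C_0(R+k\log(R/(ck)))$, which is bounded uniformly in $k$. By the Sobolev inequality in $t$, we conclude that $\varphi(r)^2=u(0,r)^2\leq e^{C/\hbar}\varepsilon^\alpha$ on $[ck,R]$. Comparison with \eqref{half} gives $\varepsilon\geq e^{-C/\hbar}$.
\end{proof}

\subsection{Proof of the large deviation principle}

Let $\Theta_{\hbar,\ell}$ be the determinantal process on $(0,\infty)$ with kernel $\Pi_\ell$. When $g$ is radial, the matrix in \eqref{andreief} is block diagonal in a basis adapted to the spherical harmonics. Therefore
\begin{equation}\label{factor}
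    \E e^{\sum_iu(|x_i|)}=\prod_{\ell\geq0}\bigl(\E e^{\Theta_{\hbar,\ell}(u)}\bigr)^{g_d(\ell)}.
\end{equation}
In other words, $\sum_i\delta_{|x_i|}$ has the law of a superposition of independent processes, $g_d(\ell)$ of which are copies of $\Theta_{\hbar,\ell}$. For $0<\kappa<\kappa_*$, put
\begin{equation*}
    \Lambda_\kappa(u)=\sup_\nu\Bigl\{\int u\,d\nu-I_\kappa(\nu)\Bigr\},\qquad\Lambda(u)=\int_0^{\kappa_*}\Lambda_\kappa(u)\,d\sigma(\kappa).
\end{equation*}

\begin{proposition}\label{laplace}
Let $u$ be a bounded function on $[0,\infty)$ with finitely many discontinuities. For all integers $p\geq1$ and $j$,
\begin{equation*}
    \lim_{\hbar\to0}\hbar^{d+1}\sum_{\ell\equiv j\ (\mathrm{mod}\ p)}g_d(\ell)\log\E e^{\Theta_{\hbar,\ell}(u)/\hbar}=\frac{\Lambda(u)}p.
\end{equation*}
In particular, $\hbar^{d+1}\log\E\exp(\hbar^{-(d+1)}\int u\,dR_\hbar)\to\Lambda(u)$.
\end{proposition}

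\begin{proof}
Consider the step functions
\begin{equation*}
    G_\hbar(\kappa)=\hbar^{d-2}g_d(\ell)\cdot\hbar^2\log\E e^{\Theta_{\hbar,\ell}(u)/\hbar},\qquad\ell=\lfloor\kappa/\hbar\rfloor.
\end{equation*}
By the bounds on $N_\ell$, they are uniformly bounded and supported in a fixed interval. For each $\kappa>\kappa_*$, they vanish at $\kappa$ once $\hbar$ is small. If $0<\kappa<\kappa_*$, then $W_{\hbar,\ell}/W_\kappa\to1$ uniformly, and \eqref{laplace1} gives
\begin{equation*}
    G_\hbar(\kappa)\longrightarrow\frac{2\kappa^{d-2}}{(d-2)!}\Lambda_\kappa(u).
\end{equation*}
Thus $\kappa\mapsto\Lambda_\kappa(u)$ is measurable, and $G_\hbar$ converges in $L^1$. The expression in the statement is the integral of $G_\hbar$ over the set where $\lfloor\kappa/\hbar\rfloor\equiv j$ modulo $p$. The indicator of this set converges weak-$*$ to $1/p$, which proves the first claim. The second follows from \eqref{factor} and the case $p=1$.
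\end{proof}

We can now assemble the proof of the main theorem.

\emph{(1) The LDP.}
The total mass of $R_\hbar$ is bounded. Lemma \ref{tight}, applied to $(|x|-R)_+$ with $R$ large, shows that $R_\hbar$ is exponentially tight in the space of finite positive measures on $[0,\infty)$. By Proposition \ref{laplace} and \cite[Theorem 4.5.3]{DZ}, the upper bound with rate function $I^{\mathrm{rad}}$ holds for compact sets, and hence for closed sets.

For the lower bound, it suffices to consider neighborhoods of a measure $\nu$ of the form
\begin{equation*}
    U=\Bigl\{\nu':\Bigl|\int u_i\,d\nu'-\int u_i\,d\nu\Bigr|<\varepsilon,\ 1\leq i\leq k\Bigr\},\qquad u_i\in C_b([0,\infty)).
\end{equation*}
Let $Y_\hbar=(\int u_i\,dR_\hbar)_{i\leq k}$. Group the independent processes in \eqref{factor} by the residue of $\ell$ modulo $p$. By Proposition \ref{laplace}, the hypothesis of Lemma \ref{divisible} holds for the function $\xi\mapsto\Lambda(\sum_i\xi_iu_i)$. Its Legendre transform at $(\int u_i\,d\nu)_{i\leq k}$ is at most $I^{\mathrm{rad}}(\nu)$. Hence
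\begin{equation*}
    \liminf_{\hbar\to0}\hbar^{d+1}\log\PP[R_\hbar\in U]\geq-I^{\mathrm{rad}}(\nu).
\end{equation*}
The rate function is good by exponential tightness \cite[Lemma 1.2.18]{DZ}.

\emph{(2) Zeros and atoms.}
The function $I_\kappa$ is good and vanishes only at $\rho_\kappa=\pi^{-1}(\mu-W_\kappa)_+^{1/2}$. So the maximizers in the definition of $\Lambda_\kappa(tu)$ converge to $\rho_\kappa$ as $t\to0$, and $\Lambda_\kappa(tu)/t\to\int u\rho_\kappa$ for $u\in C_b$. If $I^{\mathrm{rad}}(\nu)=0$, then $t\int u\,d\nu\leq\Lambda(tu)$ for all real $t$. Dominated convergence then forces $\nu=\int\rho_\kappa\,d\sigma(\kappa)$. Thus the zero is unique, and $R_\hbar$ converges to it. By \eqref{localweyl}, it is the radial marginal of $\rho_{\mathrm{TF}}$.

Next, let $u_n\in C_b$ decrease to $M\mathbf 1_{\{r\}}$, where $M>0$ and $r\geq0$. Since $I_\kappa$ is good and is infinite at measures with atoms, $\Lambda_\kappa(u_n)$ decreases to $0$. Hence $\Lambda(u_n)\to0$ and $I^{\mathrm{rad}}(\nu)\geq M\nu(\{r\})$. As $M$ is arbitrary, $I^{\mathrm{rad}}$ is infinite at measures with an atom.

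\emph{(3) Hole probabilities.}
Let $A$ be as in Theorem A(ii). Apply Proposition \ref{spectral} to an interval $\omega$ disjoint from $A$, and take $M$ larger than the resulting constant. As quadratic forms on $\ran\Pi$, the following radial functions satisfy
\begin{equation*}
    \mathbf 1_{A^c}\leq e^{-M\mathbf 1_A/\hbar}\leq\mathbf 1_{A^c}+e^{-M/\hbar}\leq2\cdot\mathbf 1_{A^c}.
\end{equation*}
Taking determinants and using \eqref{andreief}, we get
\begin{equation*}
    \PP[R_\hbar(A)=0]\leq\E\exp\bigl(-M\hbar^{-(d+1)}R_\hbar(A)\bigr)\leq2^N\,\PP[R_\hbar(A)=0].
\end{equation*}
Since $\hbar^{d+1}N\to0$, Proposition \ref{laplace} gives
\begin{equation*}
    \lim_{\hbar\to0}\hbar^{d+1}\log\PP[R_\hbar(A)=0]=-\int_0^{\kappa_*}\inf_\nu\bigl\{I_\kappa(\nu)+M\nu(A)\bigr\}\,d\sigma(\kappa)
\end{equation*}
for every large $M$. In particular, the limit is finite.

Measures of finite rate have no atoms, so we may replace $A$ by its interior on the right side. Then $\nu\mapsto\nu(A)$ is lower semicontinuous. As $I_\kappa$ is good, the integrand increases to $\inf_{\nu(A)=0}I_\kappa(\nu)$ when $M\to\infty$, and monotone convergence applies. This infimum is positive whenever $\rho_\kappa(A)>0$. If the interior of $A$ meets $\{V<\mu\}$, that is the case for all small $\kappa$. We have proved the following theorem.

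\begin{theorem}\label{thmmain}
Let $d\geq2$ and let $V$ be a radial trap.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The measures $R_\hbar=\hbar^d\sum_i\delta_{|x_i|}$ satisfy an LDP in the weak topology, with speed $\hbar^{-(d+1)}$ and good rate function
\begin{equation*}
    I^{\mathrm{rad}}(\nu)=\sup_{u\in C_b([0,\infty))}\Bigl\{\int u\,d\nu-\Lambda(u)\Bigr\}.
\end{equation*}
It vanishes only at the radial marginal of $\rho_{\mathrm{TF}}$, and it is infinite at every measure with an atom.
\item Let $A\subset[0,\infty)$ be a finite union of intervals whose complement has nonempty interior. Then
\begin{equation*}
    \lim_{\hbar\to0}\hbar^{d+1}\log\PP\bigl[R_\hbar(A)=0\bigr]
    =-\int_0^{\kappa_*}\inf_{\nu(A)=0}I_\kappa(\nu)\,d\sigma(\kappa).
\end{equation*}
The limit is finite, and it is negative if the interior of $A$ meets $\{V<\mu\}$.
\end{enumerate}
\end{theorem}

We finish by comparing this with hydrodynamics in dimension $d$. Define $I^{\mathrm{hyd}}$ by \eqref{length} and \eqref{rate1}, using piecewise smooth paths of compactly supported diffeomorphisms of $\R^d$, the density $\rho_{\mathrm{TF}}$, and the Thomas--Fermi energy
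\begin{equation*}
    \cE(\nu)=\int_{\R^d}\Bigl(\frac{4\pi^2d}{(d+2)\,\omega_d^{2/d}}\,\nu^{1+2/d}+V\nu\Bigr).
\end{equation*}

\begin{corollary}\label{nohydro}
If $d\geq2$ and $V$ is a radial trap, then $\hbar^d\Theta_\hbar$ does not satisfy the LDP with speed $\hbar^{-(d+1)}$ and rate function $I^{\mathrm{hyd}}$.
\end{corollary}

\begin{proof}
Choose a smooth nondecreasing map $S:(0,\infty)\to(0,\infty)$ that equals the identity outside a compact set and is constant on an interval where $V<\mu$. Put
\begin{equation*}
    T_t(x)=\bigl((1-t)|x|+tS(|x|)\bigr)\frac{x}{|x|}.
\end{equation*}
For $t<1$, this is a diffeomorphism with Jacobian at least $c(1-t)$. Hence $\cE((T_t)_*\rho_{\mathrm{TF}})\leq C(1-t)^{-2/d}$. The length of the path is at most $C\int_0^1(1-t)^{-1/d}dt$, which is finite because $d\geq2$. So $I^{\mathrm{hyd}}$ is finite at $\nu=(T_1)_*\rho_{\mathrm{TF}}$. The large deviation lower bound at $\nu$ would then make $I^{\mathrm{rad}}$ finite at the radial marginal of $\nu$. That marginal has an atom, which contradicts Theorem \ref{thmmain}(i).
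\end{proof}

\section{Outlook}

We have not proved an LDP for the full empirical measure in dimension $d\geq2$. Theorem \ref{thmtails} determines the speed such a principle must have, and Corollary \ref{nohydro} excludes the simplest candidate for its rate function. The step that does not extend is Proposition \ref{lower1d}. It uses the invariance of the nodal set of $\Psi$ under diffeomorphisms, which is special to one dimension. In a radial trap, the conservation of angular momentum reduces the problem to that case. We do not know what replaces this reduction when the classical flow is not integrable.

A second question concerns small macroscopic holes. For $A=[0,R)$ and $V(0)<\mu$, the calculations in \cite{GLS} suggest that, as $R\to0$, the rate in Theorem \ref{thmmain}(ii) is asymptotic to a dimensional constant times $(R\sqrt{\mu-V(0)})^{d+1}$. It would be interesting to derive this from the variational formula for every continuous radial trap.

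\end{document}
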